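\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\germ}{\mathcal{H}}
\newcommand{\pb}{\mathcal{P}}
\newcommand{\bl}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ker}{\mathrm{Ker}}

\title{The third cohomology of $p$-adic Lie groups made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any open subgroup of a Chevalley group over a $p$-adic field, we prove that the map from continuous to abstract group cohomology with finite coefficients is bijective in degree three and injective in degree four. The same holds for every $p$-adic Lie group whose Lie algebra is split modulo its radical. These results follow from the vanishing, up to degree three, of the mod $\ell$ homology of congruence subgroups over henselian local rings.
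\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\GG$ be a $p$-adic Lie group and let $M$ be a finite module on which it acts continuously. Forgetting the topology gives homomorphisms
\[
\varphi^n:\HH^n_c(\GG,M)\to \HH^n(\GG,M)
\]
from continuous cohomology to the cohomology of the underlying abstract group. Whether they are always bijective is the $p$-adic counterpart of Milnor's conjecture on Lie groups made discrete \cite{milnor}. For compact $\GG$ it amounts to asking whether $\GG$ is good in the sense of Serre \cite[I.2.6]{serre}.

The maps $\varphi^n$ were studied by Sury \cite{sury} and by Fern\'andez-Alcober, Kazachkov, Remeslennikov and Symonds \cite{fkrs}. The answer is known to be positive for soluble groups, and for Chevalley groups when $n\leq 2$. For the stable general linear group there is an analogous result in all degrees, due to Suslin \cite{sus:local}. As far as we know, the case $n=3$ has remained open even for the open subgroups of $\SL_2(\Z_p)$.

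In this article we settle the case $n=3$ for all Chevalley groups. Say that $\GG$ is \emph{of split type} if the quotient of its Lie algebra by the radical is a direct sum of split simple Lie algebras over finite extensions of $\Q_p$. Our main result (Theorem \ref{thm:main}) is that \emph{for every $\GG$ of split type and every finite $M$, the map $\varphi^n$ is bijective for $n\leq 3$ and injective for $n=4$}. There is no condition on $p$, on the root system or on the order of $M$. For instance, if $K$ is the congruence subgroup of level $p^m>2$ in $\SL_d(\Z_p)$, regarded as an abstract group, and $\ell$ is a prime, then
\[
\dim_{\F_\ell}\HH^3(K,\F_\ell)=
\begin{cases}
\binom{d^2-1}{3},&\ell=p,\\
0,&\ell\neq p.
\end{cases}
\]

The main result is deduced from a purely algebraic one (Theorem \ref{thm:hensel}). Let $G$ be a split simply connected semisimple group over an infinite field $k$ of characteristic not $2$, and let $A$ be a henselian local $k$-algebra with residue field $k$. We show that $\Gamma=\Ker(G(A)\to G(k))$ satisfies
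\[
\HH_i(\Gamma,\F_\ell)=0\qquad\mbox{for } 1\leq i\leq 3 \mbox{ and } \ell\neq\mathrm{char}(k).
\]

The closest earlier results in degree three concern the homology of the whole group with constant coefficients. Sah \cite{sah} treated $\SL_n$ over algebraically closed fields, Knudson \cite{knudson} proved rigidity for $\HH_3(\GL_n(A),\F_\ell)$, and Hutchinson \cite{hut} calculated $\HH_3(\SL_2(F),\Z[\frac12])$ for a large class of local fields $F$. Such results give information only about certain coinvariants of the homology of congruence subgroups, and they do not pass to subgroups of finite index.

The new point is that for $G=\SL_2$ nothing is lost in taking coinvariants. The group $\HH_3(\Gamma,\F_\ell)$ is a scissors congruence group whose generators are indexed by quadruples in $\PP(A)$. We show that the quadruples lying over any \emph{one} quadruple in $\PP(k)$ already generate it. The symmetries of the cross-ratio then force $\PGL_2(k)$ to act trivially. Groups of higher rank are reduced to $\SL_2$ by means of a presentation of the Steinberg module over $A$.

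\begin{rem}
We do not settle the general question. Our methods say nothing about the surjectivity of $\varphi^n$ for $n\geq 4$, or about groups which are not of split type, such as unit groups of noncommutative division algebras.
\end{rem}

\subsection{Layout of the article}
Section \ref{sec:review} collects the facts we need about group homology and scissors congruence groups.

In section \ref{sec:rankone} we prove that $\PGL_2(k)$ acts trivially on the third homology of the congruence subgroup, and we deduce the algebraic theorem in rank one.

Section \ref{sec:apart} gives the presentation of the Steinberg module over a local ring. It is used in section \ref{sec:hensel} to prove the algebraic theorem in general.

In section \ref{sec:main} we pass from henselian rings to local fields, prove the main theorem and give examples.

\subsection{Some notation}
Throughout, $\ell$ is a prime and $\Lambda=\F_\ell$. Homology and cohomology have coefficients in $\Lambda$ unless others are shown. In the absence of the subscript $c$ they refer to abstract groups. A group $\Gamma$ is \emph{$3$-acyclic} if $\HH_i(\Gamma)=0$ for $1\leq i\leq 3$.

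In sections \ref{sec:review}--\ref{sec:hensel}, $k$ is an infinite field of characteristic different from $2$ and $\ell$, and $A$ is a henselian local $k$-algebra with maximal ideal $\m$ and $A/\m=k$. A bar denotes reduction modulo $\m$. The $k$-points of a variety are also regarded as $A$-points. For a smooth affine $k$-group $H$ we put
\[
\Gamma_H:=\Ker(H(A)\to H(k)),
\]
so that $H(A)=\Gamma_H\rtimes H(k)$.

If $\Phi$ is a functor to abelian groups, $\Phi(A,\m)$ denotes the kernel of $\Phi(A)\to\Phi(k)$. It is a natural direct summand of $\Phi(A)$.

\section{Review: Acyclic groups and scissors congruence groups}\label{sec:review}
Here we record some standard homological facts, together with the two results from algebraic $K$-theory on which the proof depends.

\subsection{Acyclic groups}
\begin{lem}\label{lem:acyclic}\
\begin{enumerate}
\item Let $1\to H'\to H\to H''\to 1$ be an exact sequence of smooth affine $k$-groups. If $\Gamma_{H'}$ and $\Gamma_{H''}$ are $3$-acyclic, so is $\Gamma_H$.
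\item If $H$ is an iterated extension of copies of $\mathbb{G}_a$ and $\mathbb{G}_m$, then $\Gamma_H$ is $3$-acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $H\to H''$ is smooth, so by Hensel's lemma the sequence $1\to\Gamma_{H'}\to\Gamma_H\to\Gamma_{H''}\to 1$ is exact. Its Hochschild--Serre spectral sequence gives (1).

For (2) it is now enough to consider the groups $\m$ and $1+\m$. Both are $\Z[\frac1\ell]$-modules, the second by Hensel's lemma. Any $\Z[\frac1\ell]$-module is a directed union of finite products of copies of $\Z[\frac1\ell]$ and of finite groups of order prime to $\ell$. So it has no mod $\ell$ homology in positive degrees.
\end{proof}

\subsection{Equivariant homology}
Let $\Gamma$ be a group and let $C=(C_n)_{n\geq 0}$ be a complex of $\Lambda[\Gamma]$-modules with a surjective augmentation $C_0\to\Lambda$. We write $\HH^\Gamma_\bullet(C)$ for its hyperhomology. There are natural maps
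\[
\HH_i(C_\Gamma)\longleftarrow \HH_i^\Gamma(C)\longrightarrow \HH_i(\Gamma).
\]

\begin{lem}\label{lem:equiv}\
\begin{enumerate}
\item If the reduced homology of $C$ vanishes in degrees $\leq 2$, the right-hand map is surjective for $i\leq 3$. If it vanishes in all degrees, this map is bijective.
\item If each $C_n$ is a direct sum of modules $\Lambda[\Gamma/\Gamma']$ with $\Gamma'$ $3$-acyclic, the left-hand map is bijective for $i\leq 3$.
\end{enumerate}
\end{lem}

\begin{proof}
These are the edge maps of the two spectral sequences
\[
E^2_{a,b}=\HH_a(\Gamma,\HH_b(C))\quad\mbox{ and }\quad E^1_{a,b}=\HH_b(\Gamma,C_a)
\]
converging to $\HH^\Gamma_{a+b}(C)$ (\cite[VII.5]{brown}). In (1), the rows $b=1,2$ of the first vanish, so no nonzero differential leaves $E_{i,0}$ for $i\leq 3$. In (2), the rows $b=1,2,3$ of the second vanish by Shapiro's lemma.
\end{proof}

\subsection{The scissors congruence group of a local ring}
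Let $R$ be a local ring with infinite residue field. The \emph{scissors congruence group} $\pb(R)$ (\cite{ds}, \cite{sus:bloch}) has a generator $[a]$ for each $a$ with $a(1-a)\in R^\times$. The relations are
\[
[a]-[b]+\left[\frac ba\right]-\left[\frac{1-a^{-1}}{1-b^{-1}}\right]+\left[\frac{1-a}{1-b}\right]=0\qquad\mbox{when } a-b\in R^\times .
\]
For an abelian group $V$, let $\mathrm{S}^2(V)$ be the quotient of $V\otimes V$ by the elements $x\otimes y+y\otimes x$. The \emph{Bloch group} $\bl(R)$ is the kernel of the map $\pb(R)\to \mathrm{S}^2(R^\times)$, $[a]\mapsto a\otimes(1-a)$.

\begin{thm}\label{thm:bw}
For a local ring $R$ with infinite residue field there are a natural exact sequence
\[
0\to\bl(R)\to\pb(R)\to \mathrm{S}^2(R^\times)\to K_2(R)\to 0
\]
and a natural surjection $K_3(R)\to\bl(R)$.
\end{thm}

The sequence expresses the presentation of $K_2(R)$ by Steinberg symbols (see \cite{ns}). The surjection is due to Suslin \cite{sus:bloch} for fields. For rings with many units, which include the rings $R$ above, see \cite{mirzaii} and \cite{mm}.

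\begin{thm}[Gabber \cite{gabber}]\label{thm:gabber}
The map $K_i(A;\Z/\ell)\to K_i(k;\Z/\ell)$ is bijective for all $i$.
\end{thm}

\begin{cor}\label{cor:div}
$\pb(A,\m)\otimes\Lambda=0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:gabber} and the universal coefficient sequence, multiplication by $\ell$ is bijective on each summand $K_i(A,\m)$. Passing to direct summands in Theorem \ref{thm:bw}, and using $A^\times=k^\times\times(1+\m)$, we obtain an exact sequence
\[
K_3(A,\m)\to\pb(A,\m)\to \bigl(k^\times\otimes(1+\m)\bigr)\oplus \mathrm{S}^2(1+\m)\to K_2(A,\m).
\]
The last arrow is a homomorphism of $\Z[\frac1\ell]$-modules, so its kernel is $\ell$-divisible. Thus $\pb(A,\m)$ is an extension of one $\ell$-divisible group by another.
\end{proof}

\section{The action of $\PGL_2(k)$ on the third homology}\label{sec:rankone}
In this section $\Gamma=\Gamma_{\PGL_2}$. Since $\mathrm{char}(k)\neq 2$, the isogeny $\SL_2\to\PGL_2$ is \'etale and identifies $\Gamma_{\SL_2}$ with $\Gamma$. We will prove that $\Gamma$ is $3$-acyclic (Theorem \ref{thm:rankone}).

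Points of $\PP(A)$ are \emph{in general position} if their reductions are pairwise distinct. The group $\PGL_2(A)$ acts simply transitively on ordered triples in general position. Hence ordered quadruples in general position are classified up to $\PGL_2(A)$ by their cross-ratio. It also follows that
\begin{equation}\label{eqn:triple}
(x_0,x_1,x_2)\in\Gamma\cdot(\bar x_0,\bar x_1,\bar x_2)
\end{equation}
for each triple in general position, and likewise for pairs and for single points.

Let $X$ be the simplicial complex whose simplices are the finite subsets of $\PP(A)$ in general position. For $I\subset\PP(k)$, let $X_I$ be the full subcomplex on the points with reduction in $I$. Thus $X_I$ is the join of the fibres of $\PP(A)\to\PP(k)$ over the points of $I$, each regarded as a discrete set. In particular $X$ is contractible, and $X_I$ is $2$-connected when $|I|=4$.

Let $C(X)$ be the complex of oriented simplicial chains with coefficients in $\Lambda$. Since $\Gamma$ preserves each fibre, the stabilizer of a simplex fixes its vertices. Such a stabilizer is either trivial or conjugate to $\Gamma_H$, where $H$ is a Borel subgroup or a split torus. By Lemmas \ref{lem:acyclic} and \ref{lem:equiv}, for $i\leq 3$ we have compatible isomorphisms
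\begin{equation}\label{eqn:orbit}
\HH_i(\Gamma)\cong\HH_i(C(X)_\Gamma),\qquad \HH_i^\Gamma(C(X_I))\cong \HH_i(C(X_I)_\Gamma).
\end{equation}

Let $\bar X\subset X$ be the full simplex on $\PP(k)$. Reduction is a $\Gamma$-invariant retraction of $X$ onto $\bar X$. So there is a decomposition of complexes of $\PGL_2(k)$-modules
\[
C(X)_\Gamma=C(\bar X)\oplus D,
\]
where $D_n$ is spanned by the classes of the chains
\[
[x_0,\ldots,x_n]-[\bar x_0,\ldots,\bar x_n].
\]
By \eqref{eqn:triple}, $D_n=0$ for $n\leq 2$. Since $\bar X$ is contractible, we deduce:

\begin{lem}\label{lem:d3}
$\HH_1(\Gamma)=\HH_2(\Gamma)=0$ and $\HH_3(\Gamma)\cong D_3/\partial D_4$.
\end{lem}

For a set $I$ of four points of $\PP(k)$, let $D_3(I)\subset D_3$ be spanned by those generators for which $\{\bar x_0,\ldots,\bar x_3\}=I$.

\begin{lem}\label{lem:one}
For every such $I$, the map $D_3(I)\to D_3/\partial D_4$ is surjective.
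\end{lem}

\begin{proof}
The complex $C(X_I)_\Gamma$ is the direct sum of the chain complex of a $3$-simplex and the group $D_3(I)$ placed in degree $3$. By \eqref{eqn:orbit}, the map in question is therefore $\HH_3^\Gamma(C(X_I))\to\HH_3(\Gamma)$. This is surjective by Lemma \ref{lem:equiv} (1), because $X_I$ is $2$-connected.
\end{proof}

\begin{prop}\label{prop:trivial}
The group $\PGL_2(k)$ acts trivially on $D_3/\partial D_4$.
\end{prop}

\begin{proof}
Let $I=\{\xi_0,\ldots,\xi_3\}$, and suppose that $\sigma\in\PGL_2(k)$ interchanges $\xi_0$ with $\xi_1$ and $\xi_2$ with $\xi_3$. Let $x_i\in\PP(A)$ be any lift of $\xi_i$.

The quadruples $(x_0,x_1,x_2,x_3)$ and $(x_1,x_0,x_3,x_2)$ have the same cross-ratio. So some $\tilde\sigma\in\PGL_2(A)$ carries the first to the second. The reduction of $\tilde\sigma$ agrees with $\sigma$ on $I$, and hence $\sigma\in\Gamma\tilde\sigma$. In $C_3(X)_\Gamma$ we thus have
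\[
\sigma[x_0,x_1,x_2,x_3]=[x_1,x_0,x_3,x_2]=[x_0,x_1,x_2,x_3],
\]
since the permutation is even. Therefore $\sigma$ acts trivially on $D_3(I)$. By Lemma \ref{lem:one}, it acts trivially on the whole of $D_3/\partial D_4$.

This applies to the involution $z\mapsto a/z$ for every $a\in k^\times$: take $I=\{0,\infty,c,a/c\}$ with $c\in k^\times$ and $c^2\neq a$. The kernel of the action is thus a normal subgroup containing all the maps $z\mapsto az$. Taking commutators, we see that it contains the upper and lower unipotent subgroups as well. So it is all of $\PGL_2(k)$.
\end{proof}

\begin{rem}
Relations saying that a generator is fixed by a particular group element are used in \cite{hut} to analyse the action of square classes on refined scissors congruence groups. In the present situation, Lemma \ref{lem:one} allows a single group element to serve for a full set of generators.
\end{rem}

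\begin{thm}\label{thm:rankone}
The group $\Gamma_{\SL_2}$ is $3$-acyclic.
\end{thm}

\begin{proof}
Put
\[
Q(A):=\bigl(C_3(X)/\partial C_4(X)\bigr)_{\PGL_2(A)}
\]
and define $Q(k)$ in the same way from $\bar X$. Taking $\PGL_2(k)$-coinvariants in the decomposition of $C(X)_\Gamma$, we find by Lemma \ref{lem:d3} and Proposition \ref{prop:trivial} that
\[
Q(A,\m)=(D_3/\partial D_4)_{\PGL_2(k)}\cong\HH_3(\Gamma).
\]
The rule $[a]\mapsto[0,\infty,1,a]$ defines a natural surjection $\pb(A)\otimes\Lambda\to Q(A)$, since it takes the defining relation of $\pb(A)$ to the boundary of $[0,\infty,1,a,b]$. Hence $Q(A,\m)$ is a quotient of $\pb(A,\m)\otimes\Lambda$, which is zero by Corollary \ref{cor:div}.
\end{proof}

\section{Apartments over a local ring}\label{sec:apart}
In this section we construct the complex which will carry the induction on the rank. Lemma \ref{lem:st} adapts the usual proof of the Solomon--Tits theorem \cite{solomon}. Proposition \ref{prop:pres} is a version over local rings of the presentation of the Steinberg module of a field by apartments, for which see T\'oth \cite{toth}.

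Let $G$ be a split simply connected semisimple $k$-group of rank $r\geq 2$. Fix a split maximal torus $T$ and a Borel subgroup $B=TU$. Let $W$ be the Weyl group, with simple reflections $S$, length function $l$ and longest element $w_0$. Choose a representative $\dot w\in G(k)$ of each $w\in W$. For $J\subset S$, let $P_J$ be the standard parabolic subgroup, so that $P_\emptyset=B$ and $P_S=G$. The facts we use about root subgroups and Bruhat cells can be found in \cite[II.1, II.13]{jantzen}.

\subsection{The building}
For $R=k$ or $A$ and $-1\leq j\leq r-1$, put
\[
C_j(R):=\bigoplus_{|J|=r-1-j}\Lambda[G(R)/P_J(R)],\qquad
\partial(gP_J):=\sum_{s\notin J}\pm\, gP_{J\cup\{s\}},
\]
where the signs alternate according to a fixed ordering of $S$. This is an augmented complex with $C_{-1}(R)=\Lambda$. The cosets $gB$ are called \emph{chambers}.

Let $C_r(R):=\Lambda[G(R)/T(R)]$, and write $[g]$ for the basis element $gT$. We set
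\[
\partial[g]:=\sum_{w\in W}(-1)^{l(w)}g\dot wB\ \in C_{r-1}(R).
\]
This is a cycle, because $\dot wP_{\{s\}}=\dot w\dot sP_{\{s\}}$ for all $s\in S$.

\begin{lem}\label{lem:st}\
\begin{enumerate}
\item The cycles $\partial[u]$, $u\in U(A)$, are linearly independent.
\item The sequence $C_r(A)\to C_{r-1}(A)\to\cdots\to C_0(A)\to\Lambda\to 0$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C'$ be the subcomplex, in degrees $-1$ to $r-1$, spanned by the cosets $u\dot wP_J$ with $u\in U(A)$. In writing such a coset we may take $w$ minimal in $wW_J$. This means that
\[
J\subset S_w:=\{s\in S\ |\ l(ws)>l(w)\}.
\]
The coset then determines $w$, by the Bruhat decomposition over $k$. It also determines the chamber $u\dot wB$. Indeed, $w$ takes the positive roots in the span of $J$ to positive roots, so $U\cap\dot wP_J\dot w^{-1}$ and $U\cap\dot wB\dot w^{-1}$ are products of the same root subgroups.

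Thus $C'$ has a basis indexed by the pairs $(u\dot wB,J)$ with $J\subset S_w$. Filter $C'$ by $l(w)$. The associated graded complex has one summand for each chamber $u\dot wB$, with basis the subsets of $S_w$. This summand is acyclic unless $S_w=\emptyset$, that is, unless $w=w_0$. Hence the homology of $C'$ is concentrated in degree $r-1$, and a cycle of that degree is determined by its coefficients on the chambers $u\dot w_0B$. These chambers are distinct for distinct $u$, and $u\dot w_0B$ is the only one of them which occurs in $\partial[u]$. So the $\partial[u]$ form a basis of the $(r-1)$-cycles of $C'$. This proves (1).

Now let $g_1,\ldots,g_n\in G(A)$. Since $G(k)$ is Zariski dense in $G$, there is $g\in G(k)$ such that each $g^{-1}\bar g_i$ lies in the open cell $U\dot w_0B$. As $A$ is local, it follows that $g^{-1}g_i\in U(A)\dot w_0B(A)$. So every chain of degree at most $r-1$ lies in some translate $gC'$, and (2) follows.
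\end{proof}

\subsection{Relations among apartments}
Let $s\in S$, let $x_s:\mathbb{G}_a\to U$ parametrize the corresponding simple root subgroup, and let $L_s\supset T$ be the Levi subgroup of $P_{\{s\}}$. Its derived group is $\SL_2$. We identify $P_{\{s\}}/B$ with $\PP$ in such a way that $B$ is the point $\infty$ and $x_s(z)\dot sB$ is the point $z$.

Given $y,z\in\PP(R)$ in general position, there is $h\in L_s(R)$ with $h\infty=y$ and $h0=z$, and the coset $hT$ is unique. For $g\in G(R)$ we put
\[
[g;y,z]_s:=[gh]\in C_r(R).
\]
In particular $[g;\infty,0]_s=[g]$ and $[g;0,\infty]_s=[g\dot s]$. The \emph{elementary relations} over $R$ are the elements
\[
[g;y,z]_s+[g;z,y]_s\qquad\mbox{ and }\qquad [g;x,y]_s+[g;y,z]_s-[g;x,z]_s
\]
with $s\in S$, $g\in G(R)$ and $x,y,z$ in general position.

\begin{lem}\label{lem:elem}
Every elementary relation over $A$ lies in the kernel of $\partial$, and is the translate by an element of $\Gamma_G$ of an elementary relation over $k$.
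\end{lem}

\begin{proof}
If $l(sw)>l(w)$ then $B\cap L_s\subset\dot wB\dot w^{-1}$. So for $h\in L_s(A)$ the chain
\[
e(h\infty):=\sum_{w:\ l(sw)>l(w)}(-1)^{l(w)}gh\dot wB
\]
depends only on $g$ and the point $h\infty$. Pairing $w$ with $sw$ gives $\partial[g;y,z]_s=e(y)-e(z)$, which proves the first assertion.

By \eqref{eqn:triple} there is $h\in\Gamma_{\SL_2}\subset L_s(A)$ which carries $(\bar x,\bar y,\bar z)$ to $(x,y,z)$. Write $gh=\gamma\bar g$ with $\gamma\in\Gamma_G$. The relation attached to $(g;x,y,z)$ is then $\gamma$ times the relation attached to $(\bar g;\bar x,\bar y,\bar z)$. Two-term relations are treated in the same way.
\end{proof}

\begin{prop}\label{prop:pres}
The kernel of $\partial:C_r(A)\to C_{r-1}(A)$ is spanned by the elementary relations.
\end{prop}

\begin{proof}
Let $E$ be the span of the elementary relations. For a chamber $c$, let $V_c\subset C_r(A)$ be the span of the $[h]$ with $hB=c$. If $c=gB$, these are the elements $[gu]$ with $u\in U(A)$. So $\partial$ is injective on $V_c$, by Lemma \ref{lem:st} (1).

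We claim that for each $g\in G(A)$ there is a dense open subset $\Omega_g$ of the $k$-variety $G/B$ such that $[g]\in V_c+E$ whenever $\bar c\in\Omega_g(k)$. Finitely many such subsets have a common $k$-point. So the claim implies that any element of $\Ker(\partial)$ is congruent modulo $E$ to an element of some $V_c\cap\Ker(\partial)=0$, as required.

To prove the claim, choose a reduced expression $w_0=s_1\cdots s_N$. For $t=(t_1,\ldots,t_N)\in A^N$ put
\[
b_i:=x_{s_1}(t_1)\dot s_1\cdots x_{s_i}(t_i)\dot s_i,\qquad c_i:=gb_iB\qquad(0\leq i\leq N).
\]
We have $[g]\in V_{c_0}$, and we will move it successively into $V_{c_1},\ldots,V_{c_N}$ modulo $E$.

Consider a generator $[h]$ of $V_{c_{i-1}}$, with $h=gb_{i-1}u$ and $u\in U(A)$. Put $s=s_i$. Write $u=x_s(a)u'$ with $u'$ in the unipotent radical of $P_{\{s\}}$, and let $z:=t_i-a$. This unipotent radical acts trivially on $P_{\{s\}}/B$, so $c_i=hx_s(z)\dot sB$. If $z$ is a unit, the points $\infty,z,0$ are in general position and
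\begin{equation}\label{eqn:step}
[h]=[h;\infty,0]_s\equiv[h;z,0]_s-[h;z,\infty]_s\pmod E.
\end{equation}
Both terms on the right are generators $[gb_iu'']$ of $V_{c_i}$. The elements of $\SL_2$ which carry $(\infty,0)$ to $(z,0)$ and to $(z,\infty)$ may be chosen with entries in $k[z,z^{-1}]$. Hence each $u''$ is given by a $k$-morphism in $(u,t_i)$, defined wherever $z$ is invertible and independent of $g$.

Starting from $u=1$, we apply \eqref{eqn:step} repeatedly. The $i$th step requires that finitely many expressions $t_i-a(t_1,\ldots,t_{i-1})$ be units, where each $a$ is a regular function on the open subset of $\mathbb{A}^{i-1}_k$ defined by the earlier requirements. Together these conditions define a nonempty open subset $\Omega$ of $\mathbb{A}^N_k$, and $[g]\in V_{c_N}+E$ for all $t\in\Omega(A)$.

Finally, $t\mapsto b_NB$ is an isomorphism from $\mathbb{A}^N_k$ onto the open Bruhat cell of $G/B$. Let $\Omega_g$ be the translate by $\bar g$ of the image of $\Omega$. If $\bar c\in\Omega_g(k)$ then, since $A$ is local, $g^{-1}c=b_NB$ for some $t\in\Omega(A)$. This proves the claim.
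\end{proof}

\section{Congruence subgroups over henselian rings}\label{sec:hensel}
We can now combine the results of the last two sections.

\begin{thm}\label{thm:hensel}
Let $k$ be an infinite field of characteristic different from $2$ and $\ell$, and let $A$ be a henselian local $k$-algebra with residue field $k$. Let $G$ be a split simply connected semisimple $k$-group. Then
\[
\HH_i\bigl(\Ker(G(A)\to G(k)),\F_\ell\bigr)=0\qquad\mbox{for }1\leq i\leq 3.
\]
\end{thm}

\begin{proof}
We use induction on the rank $r$. The case $r=1$ is Theorem \ref{thm:rankone}. Let $r\geq 2$ and $\Gamma=\Gamma_G$.

If $J\neq S$, then $P_J$ is an iterated extension of a split unipotent group, a split simply connected group of rank $|J|<r$ and a split torus. So $\Gamma_{P_J}$ is $3$-acyclic, by Lemma \ref{lem:acyclic} and the inductive hypothesis. The same is true of $\Gamma_T$.

Let $C_{r+1}(k)$ be the free $\Lambda$-module on the set of elementary relations over $k$, and let $C_{r+1}(A):=\Lambda[\Gamma]\otimes C_{r+1}(k)$. With the evident maps to $C_r(k)$ and $C_r(A)$, we obtain augmented complexes $C(k)\subset C(A)$ in degrees $0,\ldots,r+1$. They have the following properties.
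\begin{enumerate}
\item The reduced homology of $C(A)$ vanishes in degrees $\leq r$, and in particular in degrees $\leq 2$. This follows from Lemmas \ref{lem:st} and \ref{lem:elem} and Proposition \ref{prop:pres}.
\item Each $C_j(A)$ is a permutation module for $\Gamma$. The stabilizers are trivial or conjugate under $G(k)$ to $\Gamma_T$ or to some $\Gamma_{P_J}$ with $J\neq S$. They are therefore $3$-acyclic.
\item The composite $C(k)\to C(A)\to C(A)_\Gamma$ is an isomorphism, since $\Gamma\backslash G(A)/H(A)=G(k)/H(k)$ for $H=T$ or $P_J$.
\end{enumerate}

Let $1\leq i\leq 3$. Regarding $C(k)$ as a complex of modules over the trivial group, we get maps
\[
\HH_i(C(k))\to\HH_i^\Gamma(C(A))\to\HH_i(\Gamma).
\]
The first is bijective, by (2), (3) and Lemma \ref{lem:equiv} (2). The second is surjective, by (1) and Lemma \ref{lem:equiv} (1). But by naturality their composite factors through the $i$th homology of the trivial group. Hence $\HH_i(\Gamma)=0$.
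\end{proof}

\begin{cor}\label{cor:twisted}
Let $G$ and $A$ be as above, and let $M$ be any $\ell$-primary torsion $G(k)$-module. Then $\HH_i(G(A),M)\to\HH_i(G(k),M)$ is bijective for $i\leq 3$.
\end{cor}

\begin{proof}
As a $\Gamma_G$-module, $M$ is a directed union of finite iterated extensions of $\Lambda$. So $\HH_i(\Gamma_G,M)=0$ for $1\leq i\leq 3$, and the Hochschild--Serre spectral sequence applies.
\end{proof}

\section{The main theorem and applications to $p$-adic groups}\label{sec:main}
In this section we derive the comparison theorem from Theorem \ref{thm:hensel}.

\subsection{Small open subgroups}
Let $\GG$ be a locally compact totally disconnected group. A $\GG$-module is \emph{discrete} if every element has an open stabilizer. We take $\HH^n_c(\GG,-)$ to be the derived functors of invariants on the category of discrete modules. For compact $\GG$ this is the usual cohomology of a profinite group. Put
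\[
\germ^n(\GG):=\varinjlim_K\HH^n(K,\F_\ell),
\]
where $K$ runs over the compact open subgroups of $\GG$. This depends only on the local isomorphism class of $\GG$.

The following criterion is a form of \cite[I.2.6, Exercise 1]{serre}.

\begin{lem}\label{lem:criterion}
Let $M$ be a finite discrete $\GG$-module. Suppose that $\germ^n(\GG)=0$ for $1\leq n\leq 3$ and for each prime $\ell$ dividing $|M|$. Then $\varphi^n$ is bijective for $n\leq 3$ and injective for $n=4$.
\end{lem}

\begin{proof}
The functor $N\mapsto\bigcup_KN^K$, from all $\GG$-modules to discrete ones, is right adjoint to the inclusion, which is exact. It therefore preserves injectives, and there is a spectral sequence
\[
E_2^{a,b}=\HH^a_c\Bigl(\GG,\varinjlim_K\HH^b(K,M)\Bigr)\Longrightarrow\HH^{a+b}(\GG,M)
\]
with edge maps $\varphi^n$. Small subgroups $K$ act trivially on $M$. So the hypothesis and induction on $|M|$ show that the rows $b=1,2,3$ vanish.
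\end{proof}

To verify the hypothesis we use Suslin's method of universal homotopies \cite{sus:local}.

\begin{prop}\label{prop:small}
Let $F$ be a nonarchimedean local field of characteristic different from $2$ and $\ell$, and let $G$ be a split simply connected semisimple $F$-group. Every compact open subgroup $K$ of $G(F)$ has an open subgroup $K'$ such that $\HH_n(K')\to\HH_n(K)$ is zero for $1\leq n\leq 3$.
\end{prop}

\begin{proof}
Let $A_n$ be the henselization of the local ring of the variety $G^n$ at the identity, and let $\Gamma_n:=\Ker(G(A_n)\to G(F))$. By Theorem \ref{thm:hensel}, applied with $k=F$, each $\Gamma_n$ is $3$-acyclic.

Write $\mathrm{Bar}_\bullet$ for the unnormalized bar complex with coefficients in $\Lambda$. The projections $p_1,\ldots,p_n:G^n\to G$ are elements of $\Gamma_n$, and we put
\[
u_n:=[p_1|\cdots|p_n]\in\mathrm{Bar}_n(\Gamma_n).
\]
The face maps $d_0,\ldots,d_n:G^n\to G^{n-1}$ of the bar construction preserve the identity, so they induce homomorphisms $d_j^*:\Gamma_{n-1}\to\Gamma_n$. The chain maps $\delta:=\sum_j(-1)^jd_j^*$ satisfy $\delta^2=0$ and $\partial u_n=\delta u_{n-1}$.

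Set $v_0=0$. We choose successively $v_n\in\mathrm{Bar}_{n+1}(\Gamma_n)$, for $n=1,2,3$, with
\begin{equation}\label{eqn:homotopy}
\partial v_n=u_n-\delta v_{n-1}.
\end{equation}
This is possible because the right-hand side is a cycle. For $n=1$ this is clear, and for $n>1$ its boundary is $\delta(u_{n-1}-\partial v_{n-1})=\delta^2v_{n-2}=0$.

An element of $\Gamma_n$ is a morphism to $G$ from an \'etale neighbourhood of the identity in $G^n$, whose marked point is $F$-rational and maps to $1$. By the implicit function theorem it defines a germ at the identity of a continuous map $G(F)^n\to G(F)$, with value $1$ there. This construction respects products and face maps.

The chains $v_n$ involve finitely many germs, and \eqref{eqn:homotopy} rests on finitely many equalities between germs. So there is an open subgroup $K'\subset K$ such that these germs are represented by maps $(K')^n\to K$ for which all of the equalities hold. Define $h:\mathrm{Bar}_n(K')\to\mathrm{Bar}_{n+1}(K)$ by
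\[
h[g_1|\cdots|g_n]:=v_n(g_1,\ldots,g_n).
\]
By \eqref{eqn:homotopy}, $\partial h+h\partial$ is the inclusion in degrees $1$, $2$ and $3$.
\end{proof}

\begin{lem}\label{lem:abelian}
Let $K$ be a compact $p$-adic Lie group with a closed normal subgroup $N\cong\Z_p^d$. Then $\germ^n(K)\cong\germ^n(K/N)$ for all $n$ and $\ell$.
\end{lem}

\begin{proof}
For each open subgroup $K'$ of $K$ there is a spectral sequence
\[
\HH^a(K'N/N,\HH^b(K'\cap N))\Longrightarrow\HH^{a+b}(K').
\]
For a torsion-free abelian group $V$ we have $\HH_b(V)\cong\bigwedge^b(V/\ell V)$ naturally in $V$ (\cite[V.6]{brown}). So if $b>0$ and $K''\cap N\subset p(K'\cap N)$, the restriction map $\HH^b(K'\cap N)\to\HH^b(K''\cap N)$ is zero. (For $\ell\neq p$ the groups themselves are zero.) Hence only the row $b=0$ survives in the direct limit over $K'$. The groups $K'N/N$ are cofinal among the open subgroups of $K/N$, and the result follows.
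\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:main}
Let $\GG$ be a $p$-adic Lie group of split type and let $M$ be a finite discrete $\GG$-module. Then
\[
\varphi^n:\HH^n_c(\GG,M)\to\HH^n(\GG,M)
\]
is bijective for $n\leq 3$ and injective for $n=4$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:criterion} it is enough to show, for each prime $\ell$, that $\germ^n(\GG)=0$ for $1\leq n\leq 3$. We use induction on the dimension of the radical of the Lie algebra $\mathfrak{g}$ of $\GG$.

Suppose that the radical is zero. Then $\GG$ is locally isomorphic to a finite product $\prod_jG_j(F_j)$, where $F_j$ is a finite extension of $\Q_p$ and $G_j$ is split and simply connected. Since $F_j$ has characteristic zero, Proposition \ref{prop:small} applies to each factor for every $\ell$, including $\ell=p$. By the K\"unneth formula its conclusion holds for the product. Taking duals gives $\germ^n(\GG)=0$ for $1\leq n\leq 3$.

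Otherwise $\mathfrak{g}$ has a nonzero abelian ideal $\mathfrak{a}$. A sufficiently small uniform open subgroup $K$ of $\GG$ has a closed normal subgroup $N\cong\Z_p^d$ with Lie algebra $\mathfrak{a}$ (see \cite[Chapters 4 and 9]{ddms}). The group $K/N$ has Lie algebra $\mathfrak{g}/\mathfrak{a}$, so it is of split type with a smaller radical. Lemma \ref{lem:abelian} completes the induction.
\end{proof}

Lemma \ref{lem:criterion} and Proposition \ref{prop:small} also give the following result in positive characteristic.

\begin{cor}\label{cor:charp}
Let $F$ be a local field of characteristic $p>2$, let $G$ be a split simply connected semisimple $F$-group and let $\GG$ be an open subgroup of $G(F)$. The conclusion of Theorem \ref{thm:main} holds for every finite discrete $\GG$-module of order prime to $p$.
\end{cor}

\begin{exa}
Let $K$ be a $p$-adic analytic pro-$p$ group of split type. Its continuous cohomology with coefficients in $\F_\ell$, $\ell\neq p$, vanishes in positive degrees. So $K$ is $3$-acyclic as an abstract group for each such $\ell$.

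If moreover $K$ is uniform, then $\HH^\bullet_c(K,\F_p)$ is the exterior algebra on $\mathrm{Hom}(K,\F_p)$, by Lazard's theorem \cite{lazard}. Hence
\[
\HH^3(K,\F_p)\cong{\textstyle\bigwedge^3}\,\mathrm{Hom}(K,\F_p).
\]
The congruence subgroup of level $p^m>2$ in $\SL_d(\Z_p)$ is uniform of dimension $d^2-1$. This gives the formula stated in the introduction.
\end{exa}

\begin{exa}
Let $G$ be a split reductive group over the ring of integers $\mathcal{O}$ of a finite extension $F$ of $\Q_p$. Theorem \ref{thm:main} applies to $G(F)$, to $G(\mathcal{O})$ and to every parahoric or congruence subgroup. In particular it applies to $\SL_2(\Z_2)$ and $\SL_2(\Q_2)$ with $2$-primary coefficients.

Small residue fields cause no difficulty here. The field $k$ to which Theorem \ref{thm:hensel} is applied is $F$ itself, and the residue field of $\mathcal{O}$ plays no part in the argument.
\end{exa}

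\end{document}
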